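\documentclass[times,3p,authoryear]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\SP}{\mathcal{S}_+}

\begin{document}

\begin{frontmatter}

\title{Inadmissibility of the likelihood ratio test of covariance separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Gaussian likelihood ratio test of covariance separability is inadmissible. This holds at every level, at every sample size for which the test is defined, and for matrices and higher-order arrays of every format except $2 \times 2$. The dominating test is non-randomized and invariant, has the same size, and has strictly greater power at every non-separable covariance matrix. We also show that the likelihood ratio test is generalized Bayes if and only if the format is $2 \times 2$. The proofs continue the boundary of the acceptance region analytically to a second solution of the likelihood equations.
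\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Let $x_1, \ldots, x_n$ be the vectorizations of i.i.d.\ normal arrays of format $p_1 \times \cdots \times p_k$, where $k \geq 2$ and every $p_j \geq 2$. Put $p := p_1 \cdots p_k$ and let $\SP$ be the cone of real positive definite $p \times p$ matrices. The mean and the covariance matrix $\Sigma \in \SP$ are unknown, and we consider the hypothesis of \textit{separability},
\begin{align*}
    H_0: \Sigma \in \mathcal{M} := \{ \Sigma_1 \otimes \cdots \otimes \Sigma_k \mid \Sigma_j \mbox{ is a positive definite } p_j \times p_j \mbox{ matrix} \},
\end{align*}
against the alternative $\Sigma \notin \mathcal{M}$. The case $k = 2$ is that of matrix-valued data.

The standard procedure for this problem is the likelihood ratio test (LRT). It requires $n > p$, which we assume throughout. Let $S := \sum_{i} (x_i - \bar{x})(x_i - \bar{x})^\top$, which has the Wishart distribution $W_p(n - 1, \Sigma)$, and let $\hat\Omega(S)$ minimize $\tr(\Omega S) - \log \det \Omega$ over $\Omega \in \mathcal{M}$. Define
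\begin{align*}
    C(S) := \hat\Omega(S)^{1/2} S \, \hat\Omega(S)^{1/2} \quad \mbox{and} \quad \Lambda(S) := \det C(S).
\end{align*}
The matrix $C(S)$ is the \textit{core} of $S$ \citep{hoff2023}, and it equals $I_p$ exactly when $S \in \mathcal{M}$. The likelihood ratio is $\Lambda(S)^{n/2}$, so the LRT is $\varphi_c := 1\{ \Lambda(S) < c \}$ for some $c \in (0, 1)$. Every level in $(0, 1)$ corresponds to one such $c$, and Bartlett-type corrections only change $c$. We call a test \textit{invariant} if it is unchanged by $S \mapsto g S g^\top$ for all invertible real $g = g_1 \otimes \cdots \otimes g_k$. The LRT is invariant.

A test is inadmissible if another test rejects no more often under any null distribution and no less often under any alternative, with strict inequality somewhere. The LRTs of classical covariance hypotheses such as independence and sphericity were proved admissible by \citet{kiefer1965}. As far as we know, the corresponding question for separability has remained open in every format. Our main result answers it in the negative, apart from the smallest format.

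\begin{theorem}\label{theo:main}
    Assume that the format is not $2 \times 2$, and let $c \in (0, 1)$ and $\varepsilon > 0$. There are a non-randomized invariant test $\varphi$, equal to $\varphi_c$ whenever $|\Lambda(S) - c| \geq \varepsilon$, and a constant $\eta > 0$ such that $\mathrm{E}_\Sigma \varphi = \mathrm{E}_\Sigma \varphi_c$ for all $\Sigma \in \mathcal{M}$ and
    \begin{align*}
        \mathrm{E}_\Sigma \varphi - \mathrm{E}_\Sigma \varphi_c \geq \eta \, \| C(\Sigma^{-1}) - I_p \|_F^2 \, \Lambda(\Sigma^{-1})^{(n - 1)/2} > 0 \quad \mbox{for all } \Sigma \notin \mathcal{M}.
    \end{align*}
    In particular, the LRT is inadmissible, even within the class of invariant tests.
\end{theorem}

The exclusion of the format $2 \times 2$ reflects a real difference. Call a test based on $S$ \textit{generalized Bayes} if there are non-zero, possibly infinite, measures on $\mathcal{M}$ and $\SP \setminus \mathcal{M}$ whose mixtures $m_0$ and $m_1$ of Wishart densities are finite, and such that, almost everywhere, the test rejects when $m_1 > m_0$ and accepts when $m_1 < m_0$.

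\begin{theorem}\label{theo:bayes}
    For every $c \in (0, 1)$, the test $\varphi_c$ is generalized Bayes if and only if the format is $2 \times 2$.
\end{theorem}

Two limitations should be noted. The priors that we find in the $2 \times 2$ case are improper, and we do not decide whether the LRT is admissible there. Moreover, $\eta$ comes from a compactness argument, and the gain in power may be numerically very small.

The LRT of separability was developed by \citet{lu2005, mitchell2006}; \citet{manceur2013} corrected its level and treated three-way arrays; \citet{gerard2016} gave a general theory of LRTs for separable models. Recent work has concentrated on situations where the LRT is unavailable or unreliable: \citet{sung2025, masak2026} built high-dimensional tests on the core, and \citet{virta2026} obtained asymptotic tests for matrix elliptical data. These papers study null distributions, consistency and simulated power, and not finite-sample optimality. The closest inadmissibility results concern other hypotheses. \citet{marden1980, marden1981, marden1983} derived complete classes of invariant tests for problems with covariates or extra observations, and showed that in some of them the LRT is inadmissible for a range of levels. In an example of Stein, see \citet[Example 6.5]{eaton1989}, a fully invariant test is dominated by a test that is invariant under a smaller group.

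Theorem \ref{theo:main} differs from these results in three ways: (i) It holds at all levels and sample sizes. (ii) No invariance is given up. (iii) The obstruction is of another kind. The statistic $\Lambda$ is one branch of an algebraic function, whose other branches come from the complex solutions of the likelihood equations. We show that a Bayes test which uses the boundary $\{ \Lambda = c \}$ must also be undecided on a level set of a second branch, and that this contradicts convexity.

Several ingredients are borrowed. Our treatment of alternatives close to $H_0$ follows the pattern of the complete class theorems of \citet{brown1989}. Convexity in the directions orthogonal to the null model goes back to \citet{matthes1967}, and the use of several complex variables in testing problems to \citet{linnik1968}. From \citet{virta2026} we take an averaging argument over Kronecker products of orthogonal matrices, and the splitting of the deviations from separability into a symmetric and a skew-symmetric part.

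The paper proceeds as follows. Section \ref{sec:invariance} describes the power functions of invariant tests by a compact set of holomorphic functions. Section \ref{sec:complex} studies the complex likelihood equations and proves that $\{ \Lambda = c \}$ is a set of uniqueness for these functions. Section \ref{sec:tests} constructs the dominating test and treats the $2 \times 2$ case. All proofs are in the appendix. We write $\| \cdot \|_F$ for the Frobenius norm and $\mathcal{O}$ for the compact group of Kronecker products of orthogonal matrices. The partial trace $T_j(W)$ of a $p \times p$ matrix $W$ is the $p_j \times p_j$ matrix such that
\begin{align*}
    \tr \{ H \, T_j(W) \} = \tr \{ (I_{p_1} \otimes \cdots \otimes H \otimes \cdots \otimes I_{p_k}) W \} \quad \mbox{for all } H,
\end{align*}
with $H$ in the $j$th position. Transposes of complex matrices are taken without conjugation.

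\section{Reduction by invariance}\label{sec:invariance}

\subsection{The test statistic}

The likelihood equations for $\Omega = \Omega_1 \otimes \cdots \otimes \Omega_k$ are
\begin{align}\label{eq:likelihood}
    T_j(\Omega S) = (p/p_j) I_{p_j}, \quad j = 1, \ldots, k.
\end{align}
Thus the set of all cores is $\mathcal{C} := \{ C \in \SP \mid T_j(C) = (p/p_j) I_{p_j} \mbox{ for all } j \}$, and every core has trace $p$. Let
\begin{align*}
    \mathcal{A} := \{ Y \mbox{ real symmetric} \mid \tr(\Omega Y) = 0 \mbox{ for all } \Omega \in \mathcal{M} \}.
\end{align*}
This space is non-zero, since it contains the Kronecker products of two skew-symmetric matrices and $k - 2$ identity matrices. For $k = 2$, it is the space that carries the second $\chi^2$-term in the limiting distribution of \citet[Theorem 1]{virta2026}. Part (i) of the next lemma is well known \citep{wiesel2012, gerard2016, hoff2023}.

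\begin{lemma}\label{lem:basic}
    For $S \in \SP$, the following hold.
    \begin{itemize}
        \item[(i)] $\hat\Omega(S)$ exists, is the only solution of \eqref{eq:likelihood} in $\mathcal{M}$, and is continuous in $S$. If $g$ is an invertible real Kronecker product, then $C(g S g^\top) = o \, C(S) o^\top$ for some $o \in \mathcal{O}$.
        \item[(ii)] For $0 \neq Y \in \mathcal{A}$, the set $\{ z \in \mathbb{R} \mid S + z Y \in \SP \}$ is a bounded interval. On it,
        \begin{align*}
            \Lambda(S + z Y) = \Lambda(S) \det(S + z Y)/\det S,
        \end{align*}
        and this function of $z$ is strictly log-concave and tends to zero at both ends.
        \item[(iii)] The level sets of $\Lambda$ have Lebesgue measure zero. Every core with determinant $c < 1$ is a limit of cores with larger determinants, and of cores with smaller determinants.
    \end{itemize}
\end{lemma}

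\subsection{Power functions}

By invariance, the power of an invariant test depends on $\Sigma$ only through $\Theta := C(\Sigma^{-1}) - I_p$, and we may assume that $\Sigma^{-1} = I_p + \Theta$. We denote the corresponding distribution by $P_\Theta$. The null hypothesis is $\Theta = 0$.

Let $G$ be the product of the groups $\{ g_j \in \mathrm{GL}(p_j, \mathbb{R}) \mid \det g_j = \pm 1 \}$, acting through $g = g_1 \otimes \cdots \otimes g_k$. It is unimodular, and we fix a Haar measure on it. Let $\mathcal{T}$ be the tube of complex symmetric $p \times p$ matrices with positive definite real part, and let $\mathcal{H}$ be the space of holomorphic functions on $\mathcal{T}$, with the topology of locally uniform convergence. With $N := (n - 1)p/2$ and the principal branch of the power, set
\begin{align*}
    J_\Theta(S) := \int_G [ \tr \{ (I_p + \Theta) g S g^\top \} ]^{-N} \dd g \quad \mbox{and} \quad f_\Theta(S) := \frac{J_\Theta(S)}{J_\Theta(I_p)}, \quad S \in \mathcal{T}.
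\end{align*}
The following lemma is an instance of the representation of \citet{wijsman1967}.

\begin{lemma}\label{lem:density}
    We have $f_\Theta \in \mathcal{H}$, and every invariant event $E$ satisfies
    \begin{align*}
        P_\Theta(E) = a_\Theta \int_E \frac{f_\Theta}{f_0} \dd P_0, \quad \mbox{for a constant } a_\Theta \geq p^{-N} \det(I_p + \Theta)^{(n - 1)/2}.
    \end{align*}
\end{lemma}

Let $\partial_Y$ denote the derivative in the direction $Y$, and let $\mathcal{F}$ be the set of all $F \in \mathcal{H}$ that are real on $\SP$ and satisfy
\begin{align}\label{eq:class_F}
    | \partial_Y^2 F(S) | \leq \partial_Y^2 F(\re S) \quad \mbox{for all } S \in \mathcal{T}, \ Y \in \mathcal{A}.
\end{align}
This is a closed convex cone, and its members are convex along $\mathcal{A}$ on $\SP$. Finally, let $\mathcal{K}$ be the closed convex hull in $\mathcal{H}$ of the functions
\begin{align*}
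    D_\Theta := (f_\Theta - f_0)/\| \Theta \|_F^2, \quad \Theta \neq 0.
\end{align*}

\begin{theorem}\label{theo:compact}
    The set $\mathcal{K}$ is compact and does not contain zero. Moreover, $D - t f_0 \in \mathcal{F}$ for all $D \in \mathcal{K}$ and $t \in \mathbb{R}$.
\end{theorem}

\section{Complex solutions of the likelihood equations}\label{sec:complex}

We call $(\Omega, S)$ a \textit{stationary pair} if $S \in \mathcal{T}$, the factors of $\Omega = \Omega_1 \otimes \cdots \otimes \Omega_k$ are invertible complex symmetric matrices, and \eqref{eq:likelihood} holds. A \textit{path at level $c$} is a family of stationary pairs $(\Omega(t), S(t))$, $t \in [0, 1]$, such that $S(t)$ and the factors of $\Omega(t)$ are continuous, $S(0)$ and the factors of $\Omega(0)$ are real and positive definite, and
\begin{align*}
    \det \{ \Omega(t) S(t) \} = c \quad \mbox{for all } t.
\end{align*}
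Such a path starts on the boundary $\{ \Lambda = c \}$ of the acceptance region. Our first result says that zeros on this boundary propagate along the path.

\begin{lemma}\label{lem:continuation}
    Assume that the format is not $2 \times 2$ and let $c \in (0, 1)$. If $F \in \mathcal{H}$ vanishes on $\{ S \in \SP \mid \Lambda(S) = c \}$, then $F(S(1)) = 0$ for every path at level $c$.
\end{lemma}

The next result is the central step. It provides a path which returns to the real cone, but at a solution of \eqref{eq:likelihood} other than the maximum likelihood estimator.

\begin{theorem}\label{theo:path}
    Assume that the format is not $2 \times 2$. For every $c \in (0, 1)$, there are a path at level $c$ and a matrix $P = P_1 \otimes \cdots \otimes P_k \in \mathcal{M}$ such that $S(1)$ is real and $\tr \{ \Omega_j(1) P_j \} = 0$ for at least two indices $j$.
\end{theorem}

Together, the two results force a function vanishing on $\{ \Lambda = c \}$ to have four zeros on certain real lines parallel to $\mathcal{A}$. A strictly convex function has at most two, and we arrive at the following.

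\begin{theorem}\label{theo:uniqueness}
    Assume that the format is not $2 \times 2$ and let $c \in (0, 1)$. If $F \in \mathcal{F}$ vanishes on $\{ S \in \SP \mid \Lambda(S) = c \}$, then $F = 0$.
\end{theorem}

\section{Consequences for the likelihood ratio test}\label{sec:tests}

\subsection{The dominating test}

Theorems \ref{theo:compact} and \ref{theo:uniqueness} imply that no ratio $D/f_0$, $D \in \mathcal{K}$, is constant on the boundary of the acceptance region. Convex separation turns this into a single contrast that is positive for all alternatives at once.

\begin{theorem}\label{theo:contrast}
    Assume that the format is not $2 \times 2$ and let $c \in (0, 1)$. There are cores $C_1, \ldots, C_r$ with determinant $c$, lying in distinct $\mathcal{O}$-orbits, and non-zero real numbers $\lambda_1, \ldots, \lambda_r$ such that
    \begin{align*}
        \sum_{i = 1}^r \lambda_i = 0 \quad \mbox{and} \quad \sum_{i = 1}^r \lambda_i \frac{D(C_i)}{f_0(C_i)} \geq 2 \quad \mbox{for all } D \in \mathcal{K}.
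    \end{align*}
\end{theorem}

The test $\varphi$ of Theorem \ref{theo:main} is obtained by moving the boundary slightly near these cores. Near $C_i$ we enlarge the rejection region if $\lambda_i > 0$ and shrink it if $\lambda_i < 0$, in each case by a set whose null probability is proportional to $|\lambda_i|$.

\subsection{The format $2 \times 2$}

Theorem \ref{theo:uniqueness} also gives the ``only if'' part of Theorem \ref{theo:bayes}, for priors that need not be invariant. The ``if'' part rests on an integral that can be evaluated exactly. By the Laplace transform of a measure $\nu$ on $\SP$ we mean the function $S \mapsto \int e^{-\tr(\Omega S)/2} \dd \nu(\Omega)$.

\begin{lemma}\label{lem:two_by_two}
    For the format $2 \times 2$, there is a function $w: \SP \to (0, \infty)$ such that, for every $s > 1$, the function $w(S) \det \hat\Omega(S)^{s/2}$ is the Laplace transform of a measure on $\mathcal{M}$.
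\end{lemma}

\appendix

\section{Proofs of technical results}

\subsection{Proofs for Section \ref{sec:invariance}}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
    The function $\Omega \mapsto \tr(\Omega S) - \log \det \Omega$ has compact sublevel sets in $\SP$, locally uniformly in $S$, and $\mathcal{M}$ is closed in $\SP$. Hence a minimizer exists, and it solves \eqref{eq:likelihood}. Any two distinct points of $\mathcal{M}$ are joined in $\mathcal{M}$ by a curve $\Omega^{1/2} e^{tX} \Omega^{1/2}$, along which the function is strictly convex. This gives uniqueness, and then continuity and $\hat\Omega(g S g^\top) = g^{-\top} \hat\Omega(S) g^{-1}$. The matrix $o := \hat\Omega(g S g^\top)^{1/2} g \, \hat\Omega(S)^{-1/2}$ is therefore an orthogonal Kronecker product, which proves (i).

    Adding $zY$ to $S$ does not change the objective function on $\mathcal{M}$, so it does not change $\hat\Omega$. Since $\tr(Y) = 0$, the matrix $Y$ is indefinite. This proves (ii). By (ii), a line parallel to $Y$ meets a level set of $\Lambda$ at most twice, so the level set is null. Finally, $\log \det$ is strictly concave on $\mathcal{C}$ with its maximum at $I_p$. Hence it decreases strictly along every ray from $I_p$, which completes (iii).
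\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:density}]
    We have $\| g \|_F = \prod_j \| g_j \|_F$. Writing a $q \times q$ matrix as $h = r g_j$ with $r > 0$, where $q = p_j$, shows that $\int \| g_j \|_F^{-2N} \dd g_j$ is proportional to the Lebesgue integral $\int |\det h|^{2N/q - q} \exp(-\| h \|_F^2) \dd h$. This is finite because $2N \geq p^2 \geq q^2$. Locally uniformly in $S \in \mathcal{T}$, the integrand of $J_\Theta$ is bounded by a multiple of $\| g \|_F^{-2N}$. Hence $J_\Theta \in \mathcal{H}$.

    The measure $\dd \mu := (\det S)^{-(p + 1)/2} \dd S$ is invariant under all congruences, and $P_\Theta$ has a $\mu$-density $\pi_\Theta(S)$ equal to a fixed constant times $\det \{ (I_p + \Theta) S \}^{(n - 1)/2} \exp [ -\tr \{ (I_p + \Theta) S \}/2 ]$. Let $\bar\pi_\Theta(S)$ be the integral of $\pi_\Theta(h \cdot S)$ over $h = (r, g)$ in the unimodular group $(0, \infty) \times G$, where $h \cdot S := r g S g^\top$. Integrating over $r$ gives $\bar\pi_\Theta/\bar\pi_0 = \det(I_p + \Theta)^{(n - 1)/2} J_\Theta/J_0$. Since $E$ and $\bar\pi_0$ are invariant, the substitution $S \mapsto h^{-1} \cdot S$ yields
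    \begin{align*}
        \int_E \frac{\bar\pi_\Theta}{\bar\pi_0} \pi_0 \dd \mu = \int_E \int \frac{\pi_\Theta(S) \pi_0(h^{-1} \cdot S)}{\bar\pi_0(S)} \dd h \dd \mu(S) = P_\Theta(E).
    \end{align*}
    Thus $a_\Theta = \det(I_p + \Theta)^{(n - 1)/2} J_\Theta(I_p)/J_0(I_p)$, and the bound follows from $I_p + \Theta \leq p I_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:compact}]
    Let $t_g := \tr \{ g^\top (I_p + \Theta) g \}$ and $W_g := g^\top (I_p + \Theta) g / t_g$. Let $\rho_\Theta$ be the image under $g \mapsto W_g$ of the probability measure $t_g^{-N} \dd g / J_\Theta(I_p)$. It is concentrated on matrices $W \in \SP$ with $\tr(W) = 1$ and $\Lambda(W) = \det(I_p + \Theta)$, and
    \begin{align}\label{eq:rho}
        f_\Theta(S) = \int \{ \tr(W S) \}^{-N} \dd \rho_\Theta(W).
    \end{align}
    For $Y \in \mathcal{A}$, we get $\partial_Y^2 f_\Theta(S) = N(N + 1) \int \tr(W Y)^2 \tr(W S)^{-N - 2} \dd \rho_\Theta(W)$. Since $|\tr(W S)| \geq \tr(W \re S)$, the function $f_\Theta$ satisfies \eqref{eq:class_F}. Since $\rho_0$ is concentrated on $\mathcal{M}$, we have $\partial_Y f_0 = 0$. The last claim of the theorem follows.

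    We turn to compactness. By \eqref{eq:rho}, $|f_\Theta(S)| \leq \lambda_{\min}(\re S)^{-N}$, so the functions $D_\Theta$ with $\| \Theta \|_F \geq 1/2$ are locally uniformly bounded. For $\| \Theta \|_F \leq 1/2$, the first two derivatives in $\Theta$ of the integrand of $J_\Theta(S)$ are bounded by a multiple of $\| g \|_F^{-2N}$, locally uniformly in $S$. Hence the same derivatives of $f_\Theta(S)$ are locally uniformly bounded. The first derivative at zero is a linear form in $\Theta$. It is invariant under $\Theta \mapsto o \Theta o^\top$, $o \in \mathcal{O}$, because $J_{o \Theta o^\top} = J_\Theta$. As in \citet[proof of Theorem 2]{virta2026}, sign changes and permutations in each factor show that the average of $o \Theta o^\top$ over $\mathcal{O}$ is a multiple of $I_p$. As $\tr(\Theta) = 0$, this average vanishes, and so does the linear form. By Taylor's theorem, the whole family $\{ D_\Theta \}$ is locally uniformly bounded, and $\mathcal{K}$ is compact by Montel's theorem.

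    To prove that $0 \notin \mathcal{K}$, we find a continuous linear functional that is bounded below by a positive constant on $\{ D_\Theta \}$. By \eqref{eq:rho}, the derivatives of $f_\Theta$ at $I_p$ are fixed non-zero multiples of the moments of $\rho_\Theta$. Hence there are continuous linear functionals $\ell_1, \ell_2$ on $\mathcal{H}$ such that, for all $\Theta$,
    \begin{align*}
        \ell_1(f_\Theta) = \int \det W \dd \rho_\Theta(W) \quad \mbox{and} \quad \ell_2(f_\Theta) = \int \| W - T_1(W) \otimes \cdots \otimes T_k(W) \|_F^2 \dd \rho_\Theta(W).
    \end{align*}
    We have $\delta_0 := \ell_1(f_0) > 0$, $\ell_2(f_0) = 0$ and $\ell_2(D_\Theta) \geq 0$. Moreover, $\ell_1$ is bounded on $\mathcal{K}$.

    Assume first that $\det(I_p + \Theta) < \delta_0/2$. When $\tr(W) = 1$, comparing $\hat\Omega(W)$ with $p I_p$ in the objective function gives $\det \hat\Omega(W) \geq p^p$, so that $\det W \leq \Lambda(W)$. Therefore $\ell_1(f_\Theta) < \delta_0/2$. Since $\| \Theta \|_F \leq p$, we obtain $-\ell_1(D_\Theta) \geq \delta_0/(2 p^2)$.

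    The remaining $\Theta$ lie in a compact set on which $I_p + \Theta$ is positive definite. The map $\Pi(W) := \tr(W)^{1 - k} T_1(W) \otimes \cdots \otimes T_k(W)$ is homogeneous of degree one and smooth where $\tr(W) > 0$, so it is Lipschitz on $\SP$. It fixes $\mathcal{M}$ pointwise and maps $\mathcal{C}$ to $I_p$. Hence there is a constant $b$ such that
    \begin{align*}
        \| \Theta \|_F \leq \| I_p + \Theta - V \|_F + \| \Pi(V) - \Pi(I_p + \Theta) \|_F \leq b \| I_p + \Theta - V \|_F \quad \mbox{for all } V \in \mathcal{M}.
    \end{align*}
    Take $V = t_g \, g^{-\top} \Pi(W_g) g^{-1}$, with $g$ in a fixed compact neighborhood of the identity. This gives $\| \Theta \|_F \leq b' \| W_g - \Pi(W_g) \|_F$ for a constant $b'$. The mass of the neighborhood under $t_g^{-N} \dd g / J_\Theta(I_p)$ is bounded below on our compact set of $\Theta$. Thus $\ell_2(D_\Theta)$ is bounded below there by a positive constant. For $B$ large enough, $B \ell_2 - \ell_1$ is the desired functional.
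\end{proof}

\subsection{Proofs for Section \ref{sec:complex}}

We use two observations about a stationary pair $(\Omega, S)$. First,
\begin{align}\label{eq:add_Y}
    T_j(\Omega Y) = 0 \quad \mbox{for all } j \mbox{ and all } Y \in \mathcal{A}.
\end{align}
Indeed, $\tr \{ H T_j(\Omega Y) \}$ is the trace of $Y$ against $\Omega$ with its $j$th factor replaced by $H \Omega_j$. The symmetric part of $H \Omega_j$ contributes zero by the definition of $\mathcal{A}$ and linearity, and the skew-symmetric part contributes zero because $Y$ is symmetric. Second,
\begin{align}\label{eq:add_P}
    T_j(\Omega P) = \Omega_j P_j \prod_{l \neq j} \tr(\Omega_l P_l) = 0 \quad \mbox{for all } j,
\end{align}
whenever two of the traces $\tr(\Omega_l P_l)$ vanish. Thus multiples of $Y$ and of such a $P$ can be added to $S$ without affecting \eqref{eq:likelihood}.

\begin{proof}[Proof of Lemma \ref{lem:continuation}]
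    Let $\mathcal{N}$ be the affine space of complex symmetric matrices $C$ with $T_j(C) = (p/p_j) I_{p_j}$ for all $j$. Consider the complex manifold and the hypersurface
    \begin{align*}
        \mathcal{U} := \Big\{ (g, C) \in \prod_j \mathrm{GL}(p_j, \mathbb{C}) \times \mathcal{N} \ \Big| \ g^{-1} C g^{-\top} \in \mathcal{T} \Big\}, \qquad \mathcal{Z} := \{ (g, C) \in \mathcal{U} \mid \det C = c \}.
    \end{align*}
    Along the path we can write $\Omega_j(t) = g_j(t)^\top g_j(t)$ with $g_j(t)$ continuous and $g_j(0)$ real. To see this, note that near any $t_0$ the symmetric matrix $g_j(t_0)^{-\top} \Omega_j(t) g_j(t_0)^{-1}$ is close to the identity and has a symmetric square root given by a power series. The matrix $C(t) := g(t) S(t) g(t)^\top$ is conjugate to $\Omega(t) S(t)$ by a Kronecker product, so $C(t) \in \mathcal{N}$. Hence the path lifts to a path in $\mathcal{Z}$.

    We next show that $\mathcal{Z}$ is locally irreducible. An invertible $C$ is a critical point of the determinant on $\mathcal{N}$ exactly when $C^{-1}$ lies in the span of the symmetric matrices $I_{p_1} \otimes \cdots \otimes H \otimes \cdots \otimes I_{p_k}$. This span has dimension $d := \sum_j p_j (p_j + 1)/2 - (k - 1)$, whereas $\dim \mathcal{N} = p(p + 1)/2 - d$. We claim that
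    \begin{align*}
        2 d + 3 \leq p(p + 1)/2.
    \end{align*}
    Let $m$ be the largest $p_j$. For the format $m \times 2$ with $m \geq 3$, the claim reads $m^2 + m + 7 \leq 2 m^2 + m$. For $k = 2$ and $p_1, p_2 \geq 3$, we have $2d + 3 \leq 2 m^2 + 2 m + 1 \leq 9 m^2/2 \leq p^2/2$. For $k \geq 3$, we have $2d + 3 \leq 3 k m^2/2 \leq 4^{k - 1} m^2/2 \leq p^2/2$. Hence the critical points of $\det C - c$ on $\mathcal{Z}$ form a set of codimension at least three in $\mathcal{U}$. If the germ of $\det C - c$ at a point of $\mathcal{Z}$ were a product of two germs vanishing there, their common zeros would be critical points forming a set of codimension at most two. Thus the germ is irreducible at every point of $\mathcal{Z}$.

    A connected, locally irreducible analytic set is irreducible, and a holomorphic function that vanishes on a non-empty open subset of it vanishes on all of it; see \citet[Chapter 9]{grauert1984}. We apply this to the function $(g, C) \mapsto F(g^{-1} C g^{-\top})$ on the component of $\mathcal{Z}$ that contains the lifted path. The starting point is real, and $C(0) \in \mathcal{C} \setminus \{ I_p \}$ is not a critical point of the determinant, by strict log-concavity. By the implicit function theorem, $\mathcal{Z}$ has holomorphic coordinates near this point in which real coordinates correspond to real points. At these real points $\Lambda(g^{-1} C g^{-\top}) = \det C = c$, so the function vanishes there. It therefore vanishes near the starting point, and hence on the whole component.
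\end{proof}

The following lemma allows us to ignore the level when we construct diagonal paths. We index the rows and columns of $p \times p$ matrices by multi-indices.

\begin{lemma}\label{lem:diagonal}
    Let $(\Omega(t), Q(t))$, $t \in [0, 1]$, be a continuous family of stationary pairs, with $Q(t)$ and the factors of $\Omega(t)$ diagonal and equal to identity matrices at $t = 0$. Assume that $h(t) := \det \{ \Omega(t) Q(t) \}$ is real and positive, that $h(1) \geq 1$, and that $Q(1)$ is real. Assume also that two fixed diagonal entries $d(t), d'(t)$ of $Q(t)$, whose multi-indices differ in at least two places, are real for all $t$. Then, for every $c \in (0, 1)$, there is a path $(\Omega(t), S(t))$ at level $c$ with $S(1)$ real.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:diagonal}]
    Define $z(t) \in [0, \infty) \cup \ii [0, \infty)$ by $z^2 = d d' (1 - c/h)$. Let $S(t)$ be $Q(t)$ with $z(t)$ inserted in the two off-diagonal positions that link $d$ and $d'$. Since $\Omega$ is diagonal, these positions do not enter any $T_j(\Omega S)$. We have $S \in \mathcal{T}$ because $z^2 < d d'$, and $\det(\Omega S) = h \{ 1 - z^2/(d d') \} = c$. At both ends $h > c$, so $z$ is real there.
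\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:path}]
    Suppose that the claim holds for a format consisting of some of the $k$ modes, and let $q$ be the product of the other dimensions. Take a path at level $c^{1/q}$ for the smaller format, and take Kronecker products of $\Omega(t)$, $S(t)$ and $P$ with identity matrices in the other modes. This proves the claim for the full format. Since the order of the modes is irrelevant, it suffices to treat three cases.

    \medskip

    \textit{Case 1: the format $p_1 \times p_2$ with $p_1, p_2 \geq 3$.} Let $q_j := p_j - 2$. For diagonal pairs, \eqref{eq:likelihood} says that the diagonal of $\Omega Q$, arranged as a $p_1 \times p_2$ table, has row sums $p_2$ and column sums $p_1$. For $\zeta \in \mathbb{C}$, one such table is
    \begin{align*}
        \begin{pmatrix}
            \zeta & 2 & 1 - \zeta/q_2 \\
            2 & \bar\zeta & 1 - \bar\zeta/q_2 \\
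            1 - \zeta/q_1 & 1 - \bar\zeta/q_1 & 1 + 2 \re \zeta/(q_1 q_2)
        \end{pmatrix},
    \end{align*}
    where the last row is repeated $q_1$ times and the last column $q_2$ times. We first keep $\Omega = I_p$ and move linearly from the table of ones to the table with $\zeta = 1/4$. With $R := 4 \max(q_1, q_2)$, we then move $\zeta$ counterclockwise along the circle $|\zeta| = 1/4$ to $-\ii/4$, down the imaginary axis to $-\ii R$, and counterclockwise along $|\zeta| = R$ to $R$. Throughout, the lower right entry is positive, and hence so is the product of all entries.

    Take $\Omega_j := \diag(e^{\ii u}, e^{-\ii u}, 1, \ldots, 1)$ for $j = 1, 2$, and let $Q$ be determined by the table. The entries of $Q$ at $(1, 2)$ and $(2, 1)$ equal $2$. Let $\theta$ and $\theta_j$ be the continuous arguments of $\zeta$ and $1 - \zeta/q_j$, starting from zero. Then $Q \in \mathcal{T}$ as soon as
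    \begin{align*}
        |u - \theta/2| < \pi/4, \quad |u - \theta_1| < \pi/2, \quad |u - \theta_2| < \pi/2.
    \end{align*}
    Three intervals have a common point if they meet pairwise, which here means that $|\theta - 2 \theta_j| < 3\pi/2$ and $|\theta_1 - \theta_2| < \pi$. These inequalities hold on all three pieces. On the small circle, $\theta_j \in (-\pi/4, 0]$ for $\theta \in [0, \pi]$ and $\theta_j \in (0, \pi/4)$ for $\theta \in (\pi, 3\pi/2]$. On the imaginary axis, $\theta = 3\pi/2$ and $\theta_j \in (0, \pi/2)$. On the large circle, $\theta \in [3\pi/2, 2\pi]$ and $|\theta_j - (\theta - \pi)| < \pi/4$.

    Let $u$ be the midpoint of the intersection of the three intervals. It varies continuously from $0$ to $\pi$. At the end $Q$ is real, all its diagonal entries are at least one, and $\Omega_j = \diag(-1, -1, 1, \ldots, 1)$. Lemma \ref{lem:diagonal} now gives the path, and we take $P_j := \diag(q_j/2, q_j/2, 1, \ldots, 1)$.

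    \medskip

    \textit{Case 2: the format $2 \times 2 \times 2$.} We use the multi-indices $\pm \xi_1, \ldots, \pm \xi_4$, where
    \begin{align*}
        \xi_1 := (1, 1, 1), \quad \xi_2 := (1, -1, -1), \quad \xi_3 := (-1, 1, -1), \quad \xi_4 := (-1, -1, 1).
    \end{align*}
    Let the diagonal entry of $\Omega Q$ at $\pm \xi_l$ be $r_l \pm \ii y$, where the real numbers $r_l$ have sum $4$. Then \eqref{eq:likelihood} holds. For a small $\delta > 0$, move $(r_1, \ldots, r_4; y)$ linearly through the points
    \begin{gather*}
        (1, 1, 1, 1; 0), \quad (1, 1, 1, 1; \delta), \quad (-1, 1, 3, 1; \delta), \\
        (-1, 1, 3, 1; -\delta), \quad (-1, -1, 5, 1; -\delta), \quad (-1, -1, 5, 1; 0).
    \end{gather*}
    No entry vanishes, so $\det(\Omega Q) > 0$, and its final value is $25$. Let $\theta_l$ be the continuous argument of $r_l + \ii y$, and let $\sigma := \sum_l \theta_l$. First $\theta_1$ rises to about $\pi$ and then $\theta_2$ falls to about $-\pi$, so $|\sigma| < 3\pi/2$ throughout if $\delta$ is small. The final arguments are $(\pi, -\pi, 0, 0)$.

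    The only linear relation between the $\xi_l$ is $\sum_l \xi_l = 0$. Hence there is a unique $u \in \mathbb{R}^3$ with $u^\top \xi_l = \theta_l - \sigma/3$ for $l \leq 3$ and $u^\top \xi_4 = \theta_4$. Take $\Omega_j := \diag(e^{\ii u_j}, e^{-\ii u_j})$. The entries of $Q$ at $\pm \xi_4$ are then positive, and the others have arguments $\pm \sigma/3$, so $Q \in \mathcal{T}$. At the end $\sigma = 0$ and $u = (0, \pi/2, \pi/2)$. Thus $Q$ is real and $\tr(\Omega_2) = \tr(\Omega_3) = 0$. Lemma \ref{lem:diagonal} gives the path, and we take $P := I_8$.

    \medskip

    \textit{Case 3: the format $m \times 2$ with $m \geq 3$.} Here we use non-diagonal pairs. View $S$ as an $m \times m$ array of $2 \times 2$ blocks $S_{jl}$. For real numbers $a, L_0, L_1, L_2$ with $L_1 L_2 + L_0^2 = 1$, put $v := 1 - a^2$ and
    \begin{align*}
        A := \begin{pmatrix} 1 & \ii a \\ \ii a & v \end{pmatrix}, \quad M := \begin{pmatrix} L_1 & \ii L_0 \\ \ii L_0 & L_2 \end{pmatrix} \oplus I_{m - 2}, \quad \Omega := 2 M^{-1} \otimes A.
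    \end{align*}
    Then $\det A = \det M = 1$ and $\det \Omega = 4^m$. Put $L_j := 1$ for $j \geq 3$. For real $y_j, z_j$, $j = 0, \ldots, m$, let
    \begin{align*}
        U_j := \begin{pmatrix} x_j & -\ii z_j \\ -\ii z_j & y_j \end{pmatrix}, \quad \mbox{where } x_j := L_j - v y_j - 2 a z_j,
    \end{align*}
    so that $\tr(A U_j) = L_j$. Let $S_{jj} := U_j$ for $j \geq 1$, let $S_{12} = S_{21} := \ii U_0$, and let all other blocks vanish. We have $S \in \mathcal{T}$ exactly when
    \begin{align}\label{eq:tube}
        x_j, y_j > 0 \mbox{ for } j \geq 1 \quad \mbox{and} \quad z_0^2 < \min(x_1 y_2, x_2 y_1).
    \end{align}
    The matrix with entries $\tr(A S_{jl})$ is $M$, so the first equation in \eqref{eq:likelihood} holds. The second one reads
    \begin{align*}
        L_2 U_1 + L_1 U_2 + 2 L_0 U_0 + \sum_{j \geq 3} U_j = (m/2) A^{-1}.
    \end{align*}
    Both sides have trace $m$ against $A$, so only the entries $(2, 2)$ and $(1, 2)$ need to be checked. Let $0 < \delta < 1/(4m)$, and fix $y_3 := \delta$ and $(y_j, z_j) := (1/2, 0)$ for $j \geq 4$. With $\mu := 3/2 - \delta$, the two remaining equations are
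    \begin{align}\label{eq:two_equations}
        L_2 y_1 + L_1 y_2 + 2 L_0 y_0 = \mu \quad \mbox{and} \quad L_2 z_1 + L_1 z_2 + 2 L_0 z_0 + z_3 = m a/2.
    \end{align}
    Direct substitution shows that \eqref{eq:two_equations} holds on each of the following three pieces.
    \begin{itemize}
        \item[(a)] For $\psi \in [0, \pi/2]$, let $a = \delta \sin \psi$, $L_1 = L_2 = \cos \psi$, $L_0 = \sin \psi$, $r = \cos \psi + a^2$, and
        \begin{gather*}
            y_1 = y_2 = \mu r/2, \quad y_0 = \mu (1 - \delta^2 \cos \psi)(\sin \psi)/2, \\
            z_1 = z_2 = -a/2, \quad z_0 = \delta (\cos \psi)/2, \quad z_3 = m a/2.
        \end{gather*}
        Here $r > 0$, $x_1 = x_2 = r (1 - \mu v/2) \geq r/4$, $y_1 \geq r/2$ and $z_0 \leq \delta r/2$.
        \item[(b)] For $a \in [\delta, \sqrt{2}]$, let $L_1 = L_2 = 0$, $L_0 = 1$, and
        \begin{align*}
            y_1 = y_2 = m a, \quad y_0 = \mu/2, \quad z_1 = z_2 = -m (1 + v)/2, \quad z_0 = m a/4, \quad z_3 = 0.
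        \end{align*}
        Here $x_1 = x_2 = m a$.
        \item[(c)] For $L \in [0, \sqrt{m - 1}]$, let $a = \sqrt{2}$, $L_1 = -L_2 = L$, $L_0 = \sqrt{1 + L^2}$, $z_1 = z_2 = z_3 = 0$, and
        \begin{align*}
            y_1 = m a, \quad y_2 = m a + \frac{\mu L}{m - 1}, \quad y_0 = \frac{\mu}{2 L_0} \left( 1 - \frac{L^2}{m - 1} \right), \quad z_0 = \frac{m a}{4 L_0}.
        \end{align*}
        Here $x_1 = y_1 + L$, $x_2 = y_2 - L \geq m a/2$ and $z_0 \leq m a/4$.
    \end{itemize}
    On all pieces, $x_3 \geq 1 - \delta - m \delta^2 > 0$ and $x_j \geq 1/2$ for $j \geq 4$, so \eqref{eq:tube} holds. The end of (b) is the start of (c). The end of (a) and the start of (b) have the same $\Omega$, and we join them by the line segment in $S$, which consists of stationary pairs by convexity. At the start of (a), $\Omega = 2 I_p$ and $S$ is real. At the end of (c), we have $L_0 = \sqrt{m}$, $y_0 = 0$ and $x_0 = \sqrt{m} - m a^2/(2 \sqrt{m}) = 0$, so $S$ is real again. There $\tr(A) = 0$ and $\tr(M^{-1} P_1) = 0$ for
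    \begin{align*}
        P_1 := \diag \{ 1 + (m - 2)/\sqrt{m - 1}, 1, \ldots, 1 \},
    \end{align*}
    and we take $P := P_1 \otimes I_2$.

    It remains to adjust the level. Let $\kappa := \diag(1, -1, 1, \ldots, 1) \otimes \diag(1, -1)$. Our matrices satisfy $\bar{S} = \kappa S \kappa$, so $h := \det(\Omega S) = 4^m \det S$ is real. Matrices in $\mathcal{T}$ are invertible, so $h > 0$ by continuity. All entries of $S$ are bounded by a constant depending only on $m$, and $\det U_3 = x_3 \delta + z_3^2 = O(\delta)$. We may thus choose $\delta$ such that $h < c$ on the whole curve. We prolong the curve at its start along the segment towards $I_p/2$, and at its end in the direction $P$, keeping $\Omega$ fixed and stopping in both cases when $h$ first reaches $c$. This is possible because $h = 1$ at $I_p/2$ and $h \to \infty$ in the direction $P$. By \eqref{eq:add_P}, we obtain a continuous family of stationary pairs with $h(t) \leq c$, such that $h = c$ and $S$ is real at both ends.

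    With $e_j$ the standard basis vectors of $\mathbb{R}^m$, let
    \begin{align*}
        Y := (e_1 e_3^\top - e_3 e_1^\top) \otimes \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix} \in \mathcal{A}.
    \end{align*}
    By \eqref{eq:add_Y}, the pair $(\Omega, S + \ii s Y)$ is stationary for all real $s$. The determinant of $S + \ii s Y$ is real because $\kappa Y \kappa = -Y$. It is even in $s$, as one sees by changing the sign of the third block row and column. Since $Y$ has rank four,
    \begin{align*}
        \det [ \Omega(t) \{ S(t) + \ii s Y \} ] = h(t) + d_1(t) s^2 + d_2(t) s^4,
    \end{align*}
    where $d_1, d_2$ are real and continuous, and $d_2 = 4^m \prod_{j \neq 1, 3} \det S_{jj} > 0$. At both ends $d_1 \geq 0$, since $|\det(S + \ii s Y)| \geq \det S$ for $S \in \SP$. Define $s(t) \geq 0$ by
    \begin{align*}
        s(t)^2 := \frac{-d_1 + \{ d_1^2 + 4 d_2 (c - h) \}^{1/2}}{2 d_2}.
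    \end{align*}
    This function is continuous and vanishes at both ends, so $(\Omega(t), S(t) + \ii s(t) Y)$ is the desired path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:uniqueness}]
    Take the path and the matrix $P$ from Theorem \ref{theo:path}, write $S_* := S(1) \in \SP$, and fix $0 \neq Y \in \mathcal{A}$. Since $P$ is positive definite, for each $z \in \mathbb{R}$ there is a unique $b(z) \in \mathbb{R}$ such that $S_* + z Y + b(z) P$ is positive definite with determinant $\det S_*$. The function $b(z)$ is continuous and $b(0) = 0$. By \eqref{eq:add_Y} and \eqref{eq:add_P}, we can prolong the path at level $c$ along this curve, keeping $\Omega$ fixed. Lemma \ref{lem:continuation} then shows that $F$ vanishes at every positive definite matrix $S_* + b P + z Y$ whose determinant equals $\det S_*$.

    Put $S_b := S_* + b P$, and consider $\omega(z) := \det(S_b + z Y)/\det S_b$ on the interval where $S_b + z Y \in \SP$. By Lemma \ref{lem:basic}(ii), $\omega$ takes every value in $(0, 1)$ twice. By what we just proved and by assumption, $F(S_b + z Y) = 0$ whenever
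    \begin{align*}
        \omega(z) = \det S_*/\det S_b \quad \mbox{or} \quad \omega(z) = c/\Lambda(S_b).
    \end{align*}
    As $b \to \infty$, the first value tends to zero. The second tends to $c$, because $\Lambda(S_b) = \Lambda(P + S_*/b) \to 1$. For large $b$, the convex function $z \mapsto F(S_b + z Y)$ thus has four distinct zeros, and so it vanishes on an interval. Hence $\partial_Y^2 F(S') = 0$ for some $S' \in \SP$. By \eqref{eq:class_F}, $\partial_Y^2 F(S' + \ii H) = 0$ for all real symmetric $H$, and therefore $\partial_Y^2 F = 0$ on $\mathcal{T}$.

    Finally, let $S \in \SP$ satisfy $\Lambda(S) > c$. The function $z \mapsto F(S + z Y)$ is now affine, and it has two zeros by Lemma \ref{lem:basic}(ii). Thus $F$ vanishes on the non-empty open subset $\{ \Lambda > c \}$ of $\SP$, which implies $F = 0$.
\end{proof}

\subsection{Proofs for Section \ref{sec:tests}}

\begin{proof}[Proof of Theorem \ref{theo:contrast}]
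    On $\SP$, the function $f_0$ and all $D \in \mathcal{K}$ are $G$-invariant and homogeneous of degree $-N$, so $D/f_0$ is invariant. Suppose that $D/f_0$ equals a constant $t$ on the cores with determinant $c$. Then $D - t f_0$ vanishes on $\{ \Lambda = c \}$, and Theorems \ref{theo:compact} and \ref{theo:uniqueness} give $D = t f_0$. Since $D(I_p) = 0$ and $f_0(I_p) = 1$, we get $t = 0$ and $D = 0$. This contradicts Theorem \ref{theo:compact}.

    Hence, for each $D \in \mathcal{K}$, the ratio $D/f_0$ takes different values at two cores with determinant $c$. This is an open condition on $D$. By compactness, there are finitely many such cores $C_1, \ldots, C_r$ on which no $D/f_0$ is constant, and by invariance we may keep only one core from each $\mathcal{O}$-orbit. The image of $\mathcal{K}$ under $D \mapsto (D(C_i)/f_0(C_i))_{i}$ is a compact convex subset of $\mathbb{R}^r$ that does not meet the line of constant vectors. Some linear form $(\lambda_i)$ therefore vanishes on this line and is at least $2$ on the image. We discard the indices with $\lambda_i = 0$.
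\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
    Let $C_i, \lambda_i$ be as in Theorem \ref{theo:contrast}. The ratios $D/f_0$, $D \in \mathcal{K}$, are invariant and equicontinuous. Hence the $C_i$ have disjoint $\mathcal{O}$-invariant open neighborhoods $V_i \subset \mathcal{C}$ on which the determinant differs from $c$ by less than $\varepsilon$, and on which every $D/f_0$ differs from its value at $C_i$ by at most $1/\sum_l |\lambda_l|$. Consider the invariant events
    \begin{align*}
        E_i := \{ S \mid C(S) \in V_i, \ 0 < \mathrm{sign}(\lambda_i) (\Lambda(S) - c) < \varepsilon_i \}.
    \end{align*}
    By Lemma \ref{lem:basic}, $E_i$ is open and non-empty for every $\varepsilon_i > 0$, and $P_0(E_i)$ tends continuously to zero with $\varepsilon_i$. For a small $\tau > 0$, we can thus choose the $\varepsilon_i$ such that $P_0(E_i) = \tau |\lambda_i|$ for all $i$. The LRT accepts on $E_i$ if $\lambda_i > 0$ and rejects on $E_i$ if $\lambda_i < 0$, so
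    \begin{align*}
        \varphi := \varphi_c + \sum_{i = 1}^r \mathrm{sign}(\lambda_i) 1_{E_i}
    \end{align*}
    is a non-randomized invariant test. Under $H_0$, its rejection probability differs from that of $\varphi_c$ by $\tau \sum_i \lambda_i = 0$. For $\Theta \neq 0$, Lemma \ref{lem:density} and the identity $f_\Theta/f_0 = 1 + \| \Theta \|_F^2 D_\Theta/f_0$ give
    \begin{align*}
        \mathrm{E}_\Sigma \varphi - \mathrm{E}_\Sigma \varphi_c = a_\Theta \| \Theta \|_F^2 \, \tau \sum_{i = 1}^r \frac{\lambda_i}{P_0(E_i)} \int_{E_i} \frac{D_\Theta}{f_0} \dd P_0 \geq a_\Theta \| \Theta \|_F^2 \, \tau (2 - 1).
    \end{align*}
    The claim follows with $\eta := \tau p^{-N}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two_by_two}]
    For a symmetric $2 \times 2$ matrix $A$, let $M_S(A)$ be the matrix with entries $\tr(A S_{jl})$, so that $\tr \{ (B \otimes A) S \} = \tr \{ B M_S(A) \}$. Parametrize the positive definite matrices of determinant one as
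    \begin{align*}
        A(x) := \begin{pmatrix} x_0 + x_1 & x_2 \\ x_2 & x_0 - x_1 \end{pmatrix}, \quad x = (x_1, x_2) \in \mathbb{R}^2, \quad x_0 := (1 + \| x \|^2)^{1/2}.
    \end{align*}
    The measure $\dd A := \dd x/x_0$ is invariant under congruences by $\mathrm{SL}(2, \mathbb{R})$. The Wishart integral over $B$ shows that $\det M_S(A)^{-s}$ is the Laplace transform of a measure on $\{ B \otimes A \mid B > 0 \}$. Hence
    \begin{align*}
        K_s(S) := \int \tr(A) \det M_S(A)^{-s} \dd A
    \end{align*}
    is the Laplace transform of a measure on $\mathcal{M}$.

    Write $\hat\Omega(S)^{-1/2} = g_1 \otimes g_2$ with $\det g_2 = 1$, and let $C := C(S)$. Then $M_S(A) = g_1 M_C(g_2^\top A g_2) g_1^\top$ and $\det \hat\Omega(S) = (\det g_1)^{-4}$. Substitute $g_2^\top A g_2 = A(x)$. This turns $\tr(A)$ into $l_0 x_0 + l_1 x_1 + l_2 x_2$, with coefficients depending on $S$ and $l_0 > 0$. Since $C$ is a core, $M_C(A(x))$ is the sum of $2 x_0 I_2$ and a traceless matrix that is linear in $x$. Therefore
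    \begin{align*}
        \det M_C(A(x)) = 4 (1 + x^\top Q x)
    \end{align*}
    for a symmetric matrix $Q$ depending on $S$. Replacing $x_0$ by $\| x \|$ in $A(x)$ gives a non-zero positive semidefinite matrix when $x \neq 0$. Its image under $M_C$ is positive definite and has determinant $4 x^\top Q x$, so $Q > 0$. The terms with $l_1$ and $l_2$ are odd in $x$ and integrate to zero, leaving
    \begin{align*}
        K_s(S) = 4^{-s} \det \hat\Omega(S)^{s/2} \, l_0 \int_{\mathbb{R}^2} (1 + x^\top Q x)^{-s} \dd x = \frac{4^{-s} \pi}{s - 1} \, \frac{l_0}{(\det Q)^{1/2}} \det \hat\Omega(S)^{s/2}.
    \end{align*}
    The claim follows with $w := l_0/(\det Q)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bayes}]
    We regard the priors as measures in $\Omega = \Sigma^{-1}$ and absorb the factor $(\det \Omega)^{(n - 1)/2}$ into them. Up to a common positive factor depending only on $S$, the mixtures $m_0$ and $m_1$ are then the Laplace transforms $F_0$ and $F_1$ of measures $\nu_0$ on $\mathcal{M}$ and $\nu_1$ on $\SP \setminus \mathcal{M}$.

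    Assume that the format is not $2 \times 2$ and that $\varphi_c$ is generalized Bayes. Being finite on $\SP$, the functions $F_0, F_1$ extend holomorphically to $\mathcal{T}$. For $Y \in \mathcal{A}$, we have $\partial_Y F_0 = 0$, whereas $\partial_Y^2 F_1$ is the Laplace transform of a non-negative measure. Hence $F := F_1 - F_0 \in \mathcal{F}$. By continuity, $F \geq 0$ on $\{ \Lambda < c \}$ and $F \leq 0$ on $\{ \Lambda > c \}$, so $F = 0$ on $\{ \Lambda = c \}$ by Lemma \ref{lem:basic}(iii). Theorem \ref{theo:uniqueness} gives $F_1 = F_0$, and thus $\nu_1 = \nu_0$. This is impossible for non-zero measures concentrated on disjoint sets.

    Assume next that the format is $2 \times 2$, and let
    \begin{align*}
        F_0(S) := w(S) \det \hat\Omega(S)^3 \quad \mbox{and} \quad F_1(S) := c^2 \, w(S) \det \hat\Omega(S) \, (\det S)^{-2}.
    \end{align*}
    By Lemma \ref{lem:two_by_two} with $s = 6$, $F_0$ is the Laplace transform of a measure on $\mathcal{M}$. For $p = 4$, the function $(\det S)^{-2}$ is the Laplace transform of a multiple of $(\det \Omega)^{-1/2} \dd \Omega$. By Lemma \ref{lem:two_by_two} with $s = 2$, $F_1$ is therefore the Laplace transform of a convolution which is absolutely continuous, and hence concentrated on $\SP \setminus \mathcal{M}$. Since $F_1/F_0 = (c/\Lambda)^2$, the test $\varphi_c$ is generalized Bayes.
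\end{proof}

\end{document}
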